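\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{coroC}{Corollary C}
\newtheorem*{theoD}{Theorem D}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\title[Restricted cotangent bundles: a uniform proof]{A uniform proof of the stability of
restricted cotangent bundles of Hermitian symmetric spaces}
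\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biswas, Chaput and Mourougane proved that, with a few exceptions, the cotangent bundle of a
compact irreducible Hermitian symmetric space $Y$ stays stable on locally factorial subvarieties
that have a short split resolution and whose line bundles come from $Y$. Their proof rests on a
vanishing theorem which they establish type by type. We obtain a sharper vanishing theorem, for
all types at once, by taking three scalar products in one identity between weights, and we
deduce their stability theorem. We also give short proofs of their results in dimensions two and
three.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over $\C$, and (semi-)stability always refers to slopes. Irreducible homogeneous
bundles on rational homogeneous spaces are stable \cite{Ra,Um}. The restriction theorems of
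Mehta--Ramanathan \cite{MR}, Flenner \cite{Fl} and Langer \cite{La} turn them into (semi-)stable
bundles on general hypersurfaces of large degree. For the cotangent bundle of a Hermitian
symmetric space, Biswas, Chaput and Mourougane \cite{BCM} showed that the degree need not be
large and the subvariety need not be general. The purpose of this article is to give a simple
proof of their theorem.

Let $Y$ be a compact irreducible Hermitian symmetric space of dimension $n$. We polarize $Y$ and
its subvarieties by the ample generator $\Oc_Y(1)$ of $\Pic(Y)$. The index $c_1(Y)$ is the
integer such that $K_Y=\Oc_Y(-c_1(Y))$, and we put
$$\kappa:=\frac{c_1(Y)}{n}.$$
Then $\kappa=1+\frac1n$ for $\PP^n$, $\kappa=1$ for the quadric $\Q^n$ ($n\geq 3$), and
$\kappa<1$ for every other $Y$ \cite{KO}. A \emph{linear equation} of a subvariety $X\subset Y$
is a non-zero section of $\Oc_Y(1)$ vanishing on $X$. Short split resolutions are recalled in
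Definition~\ref{defi:short}; the basic example is the Koszul resolution of a positive
dimensional complete intersection. The main theorem of \cite{BCM} reads as follows.

\begin{theoA}[{\cite[Theorem A]{BCM}}; see Section~\ref{sec:general}]
Let $X\subset Y$ be a locally factorial subvariety of positive dimension with a short split
resolution, such that $\Pic(Y)\to\Pic(X)$ is onto. When $Y$ is a projective space or a quadric,
suppose also that $X$ has no linear equation. Then $\Omega_{Y|X}$ is stable.
\end{theoA}

In dimensions $2$ and $3$, the space $Y$ is $\PP^2$, $\PP^3$ or $\Q^3$, and a smooth divisor may
carry new line bundles. We also reprove the complements given in \cite{BCM} for these cases.

\begin{theoB}[{\cite[Theorem B]{BCM}}; see Section~\ref{sec:increase}]
Let $Y$ be $\PP^2$, $\PP^3$ or $\Q^3$, and let $X\in|\Oc_Y(h)|$ be smooth.
\begin{itemize}
\item If $h\geq 2$ and $(Y,h)\neq(\PP^2,2)$, then $\Omega_{Y|X}$ is stable.
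\item If $(Y,h)$ is $(\PP^2,2)$ or $(\Q^3,1)$, then $\Omega_{Y|X}$ is semi-stable.
\end{itemize}
When $n=3$, the bundle $\Omega_Y$ is also semi-stable on the intersection of two general
non-linear hypersurfaces.
\end{theoB}

For $n\geq 4$, Theorem A applies to smooth non-linear divisors by the Lefschetz theorem
\cite[Example 3.1.25]{Laz}. Hence:

\begin{coroC}[{\cite[Corollary C]{BCM}}]
If $n\geq2$, $h\geq 2$ and $X\in|\Oc_Y(h)|$ is smooth, then $\Omega_{Y|X}$ is stable unless $X$
is a conic in $Y=\PP^2$.
\end{coroC}

The difficult part of Theorem A is a vanishing theorem. We prove it in the following form.

\begin{theoD}[Theorem~\ref{theo:vanishing}]
If $l\geq 0$ and $H^q(Y,\Omega_Y^p(l))\neq0$, then
$$l\geq\kappa\,(p-q).$$
If in addition $q>0$, then $l\leq p-q$.
\end{theoD}

When $Y$ is not a projective space we have $\kappa\leq1$, so this contains the two inequalities
$l+q\geq\kappa p$ and $l+q\leq p$ of \cite[Theorem D]{BCM}.

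The proof in \cite{BCM} follows the classification of the spaces $Y$. It starts from Snow's
description \cite{Sn1,Sn2} of the groups $H^q(Y,\Omega^p_Y(l))$. Each inequality then needs
separate combinatorial arguments for ordinary, Lagrangian and spinor Grassmannians, and is
checked on Snow's lists and tables for the quadrics and the two exceptional spaces. Liu
\cite{Liu} uses the result to study tangent bundles of complete intersections. Benedetti, Kuster
and Muniz \cite{BKM} compute the optimal bound for $q=0$, again type by type. They also report
an improvement for $q>0$ in Liu's thesis, which we have not consulted. Gossow and Huchala
\cite{GH} improve Snow's bounds for ordinary Grassmannians. We claim no priority for the
inequalities in any particular type: our contribution is the proof.

That proof uses only the theorems of Bott \cite{Bo} and Kostant \cite{Ko}, on which Snow's
description is itself based. They yield an identity
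$$l\omega=\eta+\sum_{\beta\in D}\beta ,$$
where $\omega$ is the weight of $\Oc_Y(1)$, $\eta$ is an extremal weight of an irreducible
summand of the cohomology group, and $D$ is a set of $p-q$ roots. Theorem D follows by pairing
this identity with $\eta$, with $\omega$, and with one root. For ordinary Grassmannians, $D$ is
the set of boxes of hook length less than $l$ in Snow's partition, and the identity corresponds
to the computation of the highest weight in \cite[Theorem 1.2]{GH}. The use of dominance and of
norms of weights is in the spirit of \cite{Ko}.

To pass from vanishing to stability we follow \cite{BCM}, where the method is traced to
\cite{PW}. Since Theorem D holds for every $Y$, one computation now covers projective spaces and
quadrics together with the other spaces. Sections~\ref{sec:vanishing} and~\ref{sec:small}
contain the whole proof of Theorem A, and use no result of \cite{BCM} or of Snow.
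Section~\ref{sec:increase} is needed only for Theorem B and Corollary C. There, the gonality of
plane curves and one second Chern class replace Langer's theorem and the study of quartic del
Pezzo surfaces in \cite{BCM}.

\section{The vanishing theorem}\label{sec:vanishing}

\subsection{The statement}

\begin{theorem}\label{theo:vanishing}
Let $l,p,q$ be integers such that $H^q(Y,\Omega^p_Y(l))\neq0$.
\begin{enumerate}
\item If $l\geq0$, then $l\geq\kappa(p-q)$. The inequality is strict when $q=0$ and $0<p<n$.
\item If $l\geq 0$ and $q>0$, then $l\leq p-q$.
\item If $l\leq 0$ and $q<n$, then $l\geq p-q$.
\end{enumerate}
\end{theorem}

\subsection{The theorems of Kostant and Bott}

Write $Y=G/P$ with $G$ simple and simply connected. The maximal parabolic subgroup $P$
corresponds to a long simple root $\alpha_0$ whose coefficient in the highest root is $1$. Let
$\omega$ be the associated fundamental weight, $W$ the Weyl group and $\rho$ the half sum of the
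positive roots. We normalize the invariant scalar product so that long roots have square length
$2$. Then
\begin{equation}\label{eq:roots}
(\beta,\gamma)\leq1\qquad\text{for any two distinct roots }\beta,\gamma.
\end{equation}
Indeed, if $|\beta|\leq|\gamma|$, the integer $2(\beta,\gamma)/|\gamma|^2$ is less than $2$ by
the Cauchy--Schwarz inequality.

For a positive root $\beta$, the number $(\omega,\beta)$ is the coefficient of $\alpha_0$ in
$\beta$, so it is $0$ or $1$. Let $N$ be the set of positive roots for which it is $1$. We take
$P$ to contain the negative Borel subgroup, and write $E_\nu$ for the homogeneous bundle defined
by the irreducible $P$-module of highest weight $\nu$. Thus $\Oc_Y(1)=E_\omega$ and
$E_\nu(l)=E_{\nu+l\omega}$. The weights of the tangent space at the base point are the elements
of $N$, so $\#N=n$ and $\sum_{\beta\in N}\beta=c_1(Y)\,\omega$. Therefore
\begin{equation}\label{eq:omega}
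|\omega|^2=1/\kappa,\qquad 2(\rho,\omega)=n.
\end{equation}

For $w\in W$, let $\Phi_w:=\{\beta>0\mid w^{-1}\beta<0\}=\{\beta>0\mid(w\rho,\beta)<0\}$. Its
cardinality is the length of $w$, and
\begin{equation}\label{eq:rho}
\rho-w\rho=\sum_{\beta\in\Phi_w}\beta .
\end{equation}

We use two classical results. The first is Kostant's theorem for trivial coefficients and an
abelian nilradical.

\begin{theorem*}[Kostant {\cite[Theorem 5.14]{Ko}}]
The bundle $\Omega^p_Y$ is the direct sum of the bundles $E_{w\rho-\rho}$, where $w\in W$
satisfies $\Phi_w\subset N$ and $\#\Phi_w=p$.
\end{theorem*}

\begin{theorem*}[Bott \cite{Bo}]
If $H^q(Y,E_\nu)\neq0$, then $\nu+\rho=v(\lambda+\rho)$ for a dominant weight $\lambda$ and an
element $v\in W$ with $\#\Phi_v=q$.
\end{theorem*}

\subsection{The proof}

\begin{proof}[Proof of Theorem~\ref{theo:vanishing}]
Item (3) is item (2) applied to the Serre dual group $H^{n-q}(Y,\Omega_Y^{n-p}(-l))$. So we
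assume $l\geq0$. The two theorems above give $v,w\in W$ and a dominant weight $\lambda$ with
\begin{equation}\label{eq:bott}
w\rho+l\omega=v(\lambda+\rho),\qquad \Phi_w\subset N,\qquad\#\Phi_w=p,\qquad\#\Phi_v=q.
\end{equation}
For $\beta\in\Phi_v$ we get $(w\rho,\beta)=(\lambda+\rho,v^{-1}\beta)-l(\omega,\beta)<0$. Hence
$\Phi_v\subset\Phi_w$, and $D:=\Phi_w\setminus\Phi_v$ is a subset of $N$ with $p-q$ elements.
Put $\eta:=v\lambda$. By \eqref{eq:rho}, the equality in \eqref{eq:bott} becomes
\begin{equation}\label{eq:key}
l\omega=\eta+\sum_{\beta\in D}\beta .
\end{equation}
Since $\lambda$ is dominant, the number $(\eta,\beta)=(\lambda,v^{-1}\beta)$ is $\geq0$ for
$\beta\in D$ and $\leq 0$ for $\beta\in\Phi_v$.

\smallskip
(1) Pairing \eqref{eq:key} with $\eta$ gives $l(\omega,\eta)\geq|\eta|^2$. So either $\eta=0$ or
$(\omega,\eta)>0$. Pairing \eqref{eq:key} with $\omega$ gives
$$l/\kappa=(\omega,\eta)+p-q .$$
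Thus $l\geq\kappa(p-q)$, with equality only if $\eta=0$. Suppose that equality holds with $q=0$
and $p>0$. Then $v=1$ and $w\rho=\rho-l\omega$, with $l=\kappa p>0$. By \eqref{eq:omega}, the
equality $|w\rho|^2=|\rho|^2$ reads $l^2/\kappa=ln$, so that $p=n$.

\smallskip
(2) Since $q>0$, there is a root $\gamma\in\Phi_v$. It lies in $N$ and not in $D$. Pairing
\eqref{eq:key} with $\gamma$ and using \eqref{eq:roots}, we get
\[
l=(\eta,\gamma)+\sum_{\beta\in D}(\beta,\gamma)\leq\#D=p-q.\qedhere
\]
\end{proof}

\begin{remark}
The cases of equality in the inequality of \cite{BCM} follow as well. Suppose that $\kappa\leq1$,
$l\geq0$ and $p>0$. Item (1) says that $l+q\geq\kappa p+(1-\kappa)q$. Using also item (2), we
see that $l+q=\kappa p$ if and only if $(p,q,l)=(n,0,c_1(Y))$, or $Y$ is a quadric and $q>0$. The
second case includes the groups $H^{n-p}(\Q^n,\Omega^p(2p-n))$ with $n/2<p<n$, which are non-zero
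\cite{Sn1}. Theorem 1 in the arXiv version of \cite{BCM} lists these only for $n=4$; the
omission does not affect the stability theorems.
\end{remark}

\section{Restrictions with no increase of the Picard group}\label{sec:small}

\subsection{Short split resolutions}

\begin{definition}[\cite{BCM}]\label{defi:short}
A \emph{short split resolution} of a subvariety $X\subset Y$ is an exact sequence
$$0\to\F_k\to\cdots\to\F_1\to\F_0=\Oc_Y\to\Oc_X\to0$$
in which $k<n$ and each $\F_i$ is a finite direct sum of line bundles $\Oc_Y(-e)$.
\end{definition}

We will use the following standard fact twice.

\begin{lemma}\label{lemm:chase}
Let $0\to\G_m\to\cdots\to\G_0\to\G\to0$ be an exact sequence of sheaves with $H^j(\G_j)=0$ for
$1\leq j\leq m$. Then $H^0(\G_0)\to H^0(\G)$ is onto.
\end{lemma}

\begin{proof}
Let $\K_j$ be the image of $\G_j\to\G_{j-1}$. The long exact sequences give injections
$H^1(\K_1)\hookrightarrow H^2(\K_2)\hookrightarrow\cdots\hookrightarrow H^m(\K_m)=H^m(\G_m)=0$.
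\end{proof}

As in \cite{BCM}, we need the usual growth of degrees in a minimal resolution.

\begin{lemma}\label{lemm:degrees}
Consider a short split resolution of $X$ for which $\sum_i\rank\F_i$ is minimal. If $i\geq1$,
every summand $\Oc_Y(-e)$ of $\F_i$ satisfies $e\geq i$, and even $e\geq i+1$ if $X$ has no
linear equation.
\end{lemma}

\begin{proof}
View the differentials as matrices of sections of line bundles. No entry is a non-zero constant.
For $\F_1\to\F_0$ this holds because $X\neq\emptyset$. Elsewhere, such an entry would split off
a subcomplex $\Oc_Y(-e)\xrightarrow{\sim}\Oc_Y(-e)$, against minimality. So every non-zero entry
has positive degree.

Next, no summand $\Oc_Y(-e)$ of $\F_i$ lies in the kernel $\K$ of $\F_i\to\F_{i-1}$. This is
clear for $i=k$. For $i<k$, Lemma~\ref{lemm:chase} applies to
$0\to\F_k(e)\to\cdots\to\F_{i+1}(e)\to\K(e)\to0$, because line bundles on $Y$ have no cohomology
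in degrees $1,\dots,n-1$ by Kodaira vanishing. If the summand were in $\K$, the section $1$ of
$\Oc_Y\subset\F_i(e)$ would therefore be the image of a section of $\F_{i+1}(e)$. This is
impossible when all non-zero entries have positive degree.

So the smallest $e$ occurring in $\F_i$ increases strictly with $i$. For $i=1$ it is the degree
of a non-zero equation of $X$, and the lemma follows.
\end{proof}

\subsection{The stability inequality}\label{sec:general}

\begin{proposition}\label{prop:sections}
Let $X\subset Y$ be a subvariety with a short split resolution. If $\kappa\geq1$, suppose that
$X$ has no linear equation. If $0<p<n$ and $H^0(X,\Omega^p_Y(d)_{|X})\neq0$, then $d>\kappa p$.
\end{proposition}

\begin{proof}
Tensor the resolution of Lemma~\ref{lemm:degrees} by $\Omega_Y^p(d)$. By Lemma~\ref{lemm:chase},
there are an index $q$ with $0\leq q<n$ and a summand $\Oc_Y(-e)$ of $\F_q$ such that
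$$H^q(Y,\Omega^p_Y(l))\neq0,\qquad\text{where } l:=d-e .$$
We apply Theorem~\ref{theo:vanishing}. If $q=0$, then $l=d$. Item (3) excludes $d\leq0$, and
item (1) gives $d>\kappa p$.

Let $q>0$. Put $t:=q$ if $l\geq0$, and $t:=p$ if $l<0$, so that $0<t<n$. Item (1) in the first
case and item (3) in the second give
$$d-\kappa p\ \geq\ (e-q)-(\kappa-1)\,t .$$
The right hand side is positive by Lemma~\ref{lemm:degrees}. Indeed, if $\kappa<1$, then
$e-q\geq0>(\kappa-1)t$. If $\kappa\geq1$, then $e-q\geq1>t/n\geq(\kappa-1)t$.
\end{proof}

For a torsion-free sheaf $\F\neq 0$ on $X$, we write $\deg\F=c_1(\F)\cdot\Oc_X(1)^{\dim X-1}$
and $\mu(\F)=\deg\F/\rank\F$.

\begin{proof}[Proof of Theorem A]
Let $\F\subset\Omega_{Y|X}$ be a subsheaf of rank $p$, with $0<p<n$. A reflexive sheaf of rank
one on a locally factorial variety is invertible \cite[Proposition 1.9]{Ha}. By the assumption
on $\Pic(X)$, we thus have $\det\F:=(\bigwedge^p\F)^{**}\simeq\Oc_X(-d)$ for some integer $d$.
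The inclusion $\det\F\subset\Omega^p_{Y|X}$ is a non-zero section of $\Omega^p_Y(d)_{|X}$, so
$d>\kappa p$ by Proposition~\ref{prop:sections}. Hence
\[
\mu(\F)=-\frac dp\,\Oc_X(1)^{\dim X}<-\kappa\,\Oc_X(1)^{\dim X}=\mu(\Omega_{Y|X}).\qedhere
\]
\end{proof}

\section{Restrictions with a larger Picard group}\label{sec:increase}

This section proves Theorem B.

\subsection{General complete intersections}

The last assertion of Theorem B is a special case of the next result. Its statement and its
proof by a relative Harder--Narasimhan filtration are taken from \cite{BCM}; we include them for
completeness.

\begin{theorem}
Let $X\subset Y$ be a general complete intersection of degrees $h_1,\dots,h_r$, with $r<n$. If
$\kappa\geq1$, suppose that all $h_i\geq2$. Then $\Omega_{Y|X}$ is semi-stable.
\end{theorem}

\begin{proof}
Let $S:=\prod_i|\Oc_Y(h_i)|$ and let $Z\subset Y\times S$ be the universal intersection. It is a
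fibre product of projective bundles over $Y$. So it is smooth, and $\Pic(Z)$ is generated by
pull-backs from $Y$ and from $S$. By \cite[Theorem 2.3.2]{HL}, over a dense open subset of $S$
the maximal destabilizing subsheaves of the bundles $\Omega_{Y|X}$ are the restrictions of a
single subsheaf of the pull-back of $\Omega_Y$. Extend it to a coherent subsheaf $\F$ on $Z$, of
rank $p>0$. On a general fibre $X$, the line bundle $\det(\F_{|X})=(\det\F)_{|X}$ has the form
$\Oc_X(-d)$. If $p<n$, Proposition~\ref{prop:sections} gives $\mu(\F_{|X})<\mu(\Omega_{Y|X})$ as
above, which is absurd. So $p=n$.
\end{proof}

\subsection{Fields of lines along a surface}

Let $X$ be a smooth surface in the projective space $\PP(V)$ of lines in a vector space $V$. Let
$$L\subset T_{\PP(V)}(-1)_{|X}=(V\otimes\Oc_X)/\Oc_X(-1)$$
be a saturated subsheaf of rank one. It is invertible, and it is a subbundle outside a finite
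set. There it assigns to each point $x$ a projective line $\ell_x$ through $x$. After a sequence
of blow-ups $\pi:\widetilde X\to X$ over the finite set, $x\mapsto\ell_x$ extends to a morphism
$\phi:\widetilde X\to G(2,V)$. Let $U$ be the tautological subbundle on $G(2,V)$.

\begin{lemma}\label{lemm:lines}
We have $\deg L=-c_2(\phi^*U)\leq0$.
\end{lemma}

\begin{proof}
By continuity, $\pi^*\Oc_X(-1)$ is a subbundle of $\phi^*U$. The quotient $M$ agrees with
$\pi^*L$ away from the exceptional curves, so $c_2(\phi^*U)=-M\cdot\pi^*\Oc_X(1)=-\deg L$. This
number is non-negative because $\phi^*U^*$ is globally generated.
\end{proof}

\subsection{The cases of $\PP^2$ and $\PP^3$}

Let $X\subset\PP^n$ be a smooth hypersurface of degree $h\geq2$, with $n=2$ or $3$. The bundle
$E:=\Omega_{\PP^n}(1)_{|X}$ has slope $-h/n$.

Let $L\subset E$ be an invertible subsheaf. By the Euler sequence, the inclusion is given by
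sections $s_0,\dots,s_n$ of $L^{-1}$ with $\sum x_is_i=0$. Since $X$ lies in no hyperplane, some
ratio $s_i/s_j$ is not constant. Let $C$ be $X$ if $n=2$, and a general plane section of $X$ if
$n=3$. We obtain a non-constant map $C\to\PP^1$ of degree $m\leq-\deg L$.

Now $m\geq h-1$ by Max Noether's theorem on smooth plane curves. (Otherwise the $m\leq h-2$
distinct points of a general fibre would impose independent conditions on $K_C=\Oc_C(h-3)$, and
by Riemann--Roch they could not move.) Therefore
$$\deg L\leq1-h\leq-h/n,$$
and the last inequality is strict unless $n=h=2$. This settles the case of $\PP^2$.

For $n=3$, it remains to consider a subsheaf $\F\subset E$ of rank $2$. Then $(\det\F)(1)$
embeds in $(\bigwedge^2E)(1)=T_{\PP^3}(-1)_{|X}$. Lemma~\ref{lemm:lines}, applied to its
saturation, gives $\deg\F+h\leq0$. Hence $\mu(\F)\leq-h/2<\mu(E)$.

\subsection{The case of $\Q^3$}

Let $X\in|\Oc_{\Q^3}(h)|$ be smooth. The equation of $\Q^3$ induces a non-degenerate quadratic
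form on the subbundle
$$E:=T_{\Q^3}(-1)_{|X}=\Oc_X(-1)^\perp/\Oc_X(-1)$$
of $T_{\PP^4}(-1)_{|X}$. So $E\simeq E^*=\Omega_{\Q^3}(1)_{|X}$. As $\det E$ is trivial, we also
have $\bigwedge^2E\simeq E$, and it is enough to test saturated subsheaves $L\subset E$ of rank
one. Lemma~\ref{lemm:lines} gives $\deg L\leq0=\mu(E)$. Thus $E$ is semi-stable for every
$h\geq1$.

Suppose now that $h\geq2$ and $\deg L=0$. If the quadratic form is not zero on $L$, the map
$L^2\to\Oc_X$ is an isomorphism for degree reasons. The surface $X$ is simply connected by the
Lefschetz theorem, so $L\simeq\Oc_X$. This contradicts Proposition~\ref{prop:sections} with
$p=d=1$.

So $L$ is isotropic, and $\phi$ takes its values in the variety of lines of $\Q^3$, which is
isomorphic to $\PP^3$. On this variety, $c_2(U)$ is represented by the non-empty curve of lines
in a general hyperplane section of $\Q^3$. It is therefore a positive multiple of the square of
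the hyperplane class of $\PP^3$. Since $c_2(\phi^*U)=0$, the image of $\phi$ has dimension at
most one. Hence a general point $x\in X$ lies on a curve along which the assigned line is
constant. This curve is contained in $\ell_x$, so $\ell_x\subset X$, and $X$ is covered by lines.
But $K_X=\Oc_X(h-3)$, so a line in $X$ has self-intersection $1-h<0$ and cannot move. This
contradiction shows that $E$ is stable, and completes the proof of Theorem B. \qed

\end{document}
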